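\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title{Construction of KP solitons from arbitrary wave patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Solitary waves in shallow water often join into webs with many junctions. Chakravarty and Kodama showed how to build an exact KP soliton from the slopes and positions of the crests when there are two resonant junctions. We solve this inverse problem for any number of junctions and crossings. For generic wave parameters, three elementary conditions on the crests guarantee a regular soliton that follows the whole pattern, with an error independent of the pattern's size. One snapshot fixes every coefficient of the $\tau$-function up to a bounded factor. This factor cannot be removed: we construct distinct regular solitons whose exact contour plots coincide over an arbitrarily long time. The general form of the inverse problem posed by Kodama and Williams therefore has a negative answer.
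\end{abstract}

\section{Introduction}

Long waves running up a flat beach tend to organize themselves into straight crests, which meet in Y- and X-shaped junctions \cite{AB}. The standard model for such patterns is the Kadomtsev--Petviashvili (KP) equation
\begin{equation}
(4u_t+6uu_x+u_{xxx})_x+3u_{yy}=0
\end{equation}
for the wave height $u(x,y,t)$. Its regular line-soliton solutions are specified by real parameters $k_1<\dots<k_M$ and a totally nonnegative matrix $A$ \cite{CK08,CK09}. The \emph{inverse problem} is to find these data from a picture of the crests.

Chakravarty and Kodama \cite{CK13} gave an algorithm that needs only slopes and positions. They developed it for patterns with two Y-vertices, applied it to one pattern with three, and suggested that it should extend further. For a large pattern there is a real difficulty. Each region shows one minor of $A$, and most minors are not shown at all. One must prove that the visible values fit a totally nonnegative matrix, and that its other minors create no new crests.

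Later results mostly start from a pattern already known to come from a soliton. Kodama and Williams asked whether the contour plot at a given time determines $A$ \cite{KW11}. They proved this for generic plots when $|t|$ is large \cite{KW14}, and for generic plots without X-crossings when $A$ is totally positive and phase shifts are ignored \cite{KW11}. The totally positive case has been carried over to the 2D Toda and Davey--Stewartson systems \cite{NHPR}. The graphs that occur in the large-time limit of the KP hierarchy are studied in \cite{KK,GPW}, and Postnikov \cite{P18} related such graphs to planar projections of the hypersimplex.

The purpose of this paper is to treat existence and uniqueness for generic $k$, with no restriction on the time, the cell of $A$, or the number of vertices. We prove the following.
\begin{itemize}
\item Every pattern satisfying three elementary conditions is followed by a regular soliton, up to bounded shifts of the crests (Theorem \ref{main}). This rests on a bijection between patterns and positive tropical Pl\"ucker vectors (Theorem \ref{bij}).
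\item A contour plot at any one time determines all minors up to bounded factors, and does so stably (Theorem \ref{stab}).
\item It need not determine them exactly, even if it is observed over a long time interval (Theorem \ref{counter}).
\end{itemize}

Section 2 collects the background. Section 3 gives the algorithm and proves the first two statements. Section 4 contains two examples, the second of which proves the last statement. Section 5 lists what remains open.

\section{The KP solitons}

Write $z=(x,y)$, $p_i=(k_i,k_i^2)$ and $\theta_i(z)=p_i\cdot z$. For an $N$-subset $I$ of $\{1,\dots,M\}$ put $p_I=\sum_{i\in I}p_i$, and put $w_I=\sum_{i\in I}w_i$ for $w\in\R^M$. An $N\times M$ matrix $A$ of rank $N$ is \emph{totally nonnegative} if its maximal minors $\Delta_I(A)$ are nonnegative. It gives the regular solution
\begin{equation}\label{tau}
u_A=2(\ln\tau_A)_{xx},\qquad
\tau_A=\sum_I\Delta_I(A)K_I\exp\Big(p_I\cdot z-t\sum_{i\in I}k_i^3\Big),
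\end{equation}
where $K_I=\prod(k_j-k_i)$ over $i<j$ in $I$.

We assume throughout that $k$ is \emph{generic}: for each $N$ the sums $\sum_{i\in I}k_i$ are distinct, and no three of the points $p_I$ are collinear. This excludes only a proper algebraic set. Indeed, collinearity reads $\sum(a_ib_j-a_jb_i)k_ik_j^2=0$, where $a,b$ are differences of indicator vectors and are not proportional. Genericity implies that at any $z\ne0$ at most one pair of the $\theta_i$ are equal. The letter $C$ denotes positive constants that depend only on $k$.

\subsection{Contour plots and webs}

A \emph{weight} $c$ assigns $c_I\in\R\cup\{-\infty\}$ to each $N$-subset, with at least one finite value. Put
\[
f_c(z)=\max_I\,(c_I+p_I\cdot z),
\]
and let $\cA_c(z)$ be the set of maximizers. The subdifferential $\partial f_c(z)$ is the convex hull of the $p_I$ with $I\in\cA_c(z)$. We write $c+w$ for the weight $c_I+w_I$.

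The corner locus of $f_c$ divides the plane into regions, each labeled by its maximizer. By genericity there are exactly two maximizers at an interior point of an edge. We call $f_c$ a \emph{web} if on every edge these two differ by a single exchange $i\leftrightarrow j$. Such an edge is an $[i,j]$-soliton. It lies on a line $x+(k_i+k_j)y=\text{const}$, and $k_i+k_j$ is called its \emph{slope}.

Let $f_A(z,t)$ be the logarithm of the largest term in \eqref{tau}. Its corner locus at time $t$ is the \emph{contour plot} of \cite{KW11,KW14}. The labeled plot determines $f_A(\cdot,t)$ up to a constant. In general $f_A(\cdot,t)$ is not a web, because phase shifts produce edges across which several indices change.

\subsection{The solitons at a vertex}

The family $\cM=\{I:\Delta_I(A)>0\}$ of a totally nonnegative matrix is called a \emph{positroid}. The maximizers of $w_I$ in a positroid form a positroid, called a \emph{face}. The complements of the members of a positroid also form a positroid \cite{ARW}.

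An \emph{exchange polygon} is a convex polygon, possibly a segment or a point, whose vertices are among the $p_I$ and whose adjacent vertices differ by a single exchange. For a web $f$, every $\partial f(z)$ is an exchange polygon.

\begin{lemma}\label{poly}
The map $\cM\mapsto P(\cM)=\operatorname{conv}\{p_I:I\in\cM\}$ is a bijection from positroids to exchange polygons. Going once around an exchange polygon, each index leaves the label at most once.
\end{lemma}

\begin{proof}
A side of $P(\cM)$ comes from a face with two members, and these differ by a single exchange.

Now go clockwise around any exchange polygon. The linear form $(p,q)\mapsto q-2k_ip$ takes the value $(k_j-k_i)^2$ on $p_j-p_i$. It therefore increases along a side where $i$ leaves and decreases along a side where $i$ enters. The sides on which a linear form increases are consecutive, while leaving and entering alternate. So $i$ leaves at most once.

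Let $\pi(i)$ be the index that replaces $i$. Then $\pi$ is a derangement of the indices that move, and each other index lies in all labels or in none. These data determine the polygon. Convexity orders its sides $p_{\pi(i)}-p_i$, and this order gives the labels.

Such data are in bijection with positroids \cite{P06}. The solution with derangement $\pi$ has an $[i,\pi(i)]$-soliton at $y\gg0$ for each $\pi(i)>i$, and a $[\pi(i),i]$-soliton at $y\ll0$ for each $\pi(i)<i$ \cite{CK08,KW14}. This says exactly that $P(\cM)$ has the data of $\cM$.
\end{proof}

We shall need one instance. Suppose a parallelogram has exchanges $a\leftrightarrow c$ and $b\leftrightarrow d$ with $a<b<c<d$. Its derangement is that of a totally positive $2\times4$ matrix, so all six pairs from $\{a,b,c,d\}$ occur in its positroid.

\subsection{Tropical minors}\label{trop}

Call a weight $\omega$ \emph{positive} if the maximizers of $\omega_I+w_I$ form a positroid for every $w\in\R^M$. Its support is then a matroid, because each edge of the convex hull of the indicator vectors belongs to one of these positroids. We use three known results.

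\begin{enumerate}
\item[(i)] Positive weights are the weights with positroid support that satisfy
\begin{equation}\label{three}
\omega_{Sac}+\omega_{Sbd}=\max(\omega_{Sab}+\omega_{Scd},\ \omega_{Sad}+\omega_{Sbc})
\end{equation}
for all $a<b<c<d$ outside an $(N-2)$-set $S$ \cite[Sections 7--8]{ALS}. They are the positive tropical Pl\"ucker vectors.
\item[(ii)] Up to an overall sign, those with support $\cM$ form the closure of the set of valuations of minors of totally nonnegative matrices over real Puiseux series with positroid $\cM$ \cite[Theorem 1.3]{ALS}. See also \cite{SW}.
\item[(iii)] The vectors of minors with positroid $\cM$ are parametrized by a matrix $A(T)$. Here $T>0$ consists of Postnikov's Le-coordinates and an overall scale, and the minors are polynomials in $T$ with nonnegative integer coefficients \cite{P06}. Each coordinate of $T$ is an explicit Laurent monomial in the minors \cite{T}.
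\end{enumerate}

Let $\Lambda$ be the exponent matrix of these Laurent monomials. Let $\Omega_I(v)$ be the maximum of $\alpha\cdot v$ over the monomials $T^\alpha$ of $\Delta_I(A(T))$. Statement (iii) also holds over real Puiseux series. Taking valuations and using (ii), we see that the positive weights are the vectors $\omega=\Omega(v)$, and that $v=\Lambda\omega$. Hence $A_\omega:=A(e^{\Lambda\omega})$ satisfies
\begin{equation}\label{lift}
0\le\ln\Delta_I(A_\omega)-\omega_I\le C\qquad(I\in\cM),
\end{equation}
and every totally nonnegative matrix has the same minors as some $A_\omega$.

\section{Inverse problem}

A \emph{wave pattern} $\Gamma$ is a finite plane graph whose edges are non-horizontal segments or rays. Each vertex is either a Y-vertex, with three edges of different slopes, or an X-vertex, where two straight lines cross. A \emph{crest} is a maximal straight chain of edges running through X-vertices. As in \cite{CK13}, every crest is assumed to have at least one end at a Y-vertex. No amplitudes or labels are given.

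The slopes $s_1<s_2<s_3$ at a Y-vertex determine numbers $a<b<c$ by
\[
a+b=s_1,\qquad a+c=s_2,\qquad b+c=s_3 .
\]
This attaches a pair of numbers to each of the three crests. Let $k_1<\dots<k_M$ be all the distinct numbers so obtained. Our conditions are:
\begin{itemize}
\item[(P1)] At each Y-vertex, the edge of middle slope goes up and the other two go down, or the reverse.
\item[(P2)] A crest joining two Y-vertices receives the same pair from both.
\item[(P3)] No $k_i$ occurs on more than two rays.
\end{itemize}
Condition (P2) is the matching condition of \cite{CK13}.

\begin{theorem}\label{main}
Let $\Gamma$ satisfy (P1)--(P3), with $k$ generic. The algorithm below gives a totally nonnegative $A$ with the following properties.
\begin{itemize}
\item[(a)] $0\le u_A(z,0)\le Ce^{-\operatorname{dist}(z,\Gamma)/C}$ for all $z$.
\item[(b)] Let $e$ be an edge with pair $k_i<k_j$, on the line $x+(k_i+k_j)y=x_e$. There is a shift $|\delta_e|\le C$ such that
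\[
\Big|u_A(z,0)-\tfrac12(k_j-k_i)^2\operatorname{sech}^2\tfrac{k_j-k_i}{2}\big(x+(k_i+k_j)y-x_e-\delta_e\big)\Big|\le Ce^{-r/C}
\]
whenever $z$ is at distance at least $r$ from all vertices and at most $r/C$ from $e$.
\end{itemize}
\end{theorem}

The constants do not depend on the lengths of the edges. The main ingredient is the next theorem, which allows vertices of any degree.

\begin{theorem}\label{bij}
The map $\omega\mapsto f_\omega$ is a bijection from positive weights to webs.
\end{theorem}

The conditions are also necessary in the following sense. By \eqref{lift}, the function $\ln\tau_A$ at a fixed time is always within $C$ of a web. If the corner locus of a web is a wave pattern, then (P1) and (P2) follow from Lemma \ref{poly} applied at each vertex, and (P3) follows from the lemma applied to the convex hull of all the labels.

\subsection{Algorithm for the inverse problem}

\subsubsection*{Step 1: Labeling the pattern}

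Assign a vector $n\in\mathbb Z^M$ to each region by the following rule. On crossing an edge with pair $k_i<k_j$ in the direction of increasing $x$, lower $n_i$ by one and raise $n_j$ by one. By (P1) and (P2) the total change around every vertex is zero. So $n$ is well defined up to a constant vector.

Fix $i$. Orient each edge with pair $\{k_i,k_j\}$ along the vector $(k_i-k_j)(-k_i-k_j,\,1)$. The larger value of $n_i$ then lies on its right, so in-degree equals out-degree at each vertex. The function
\[
\xi_i(z)=x+2k_iy
\]
has derivative $(k_i-k_j)^2>0$ along this vector. There are therefore no directed cycles, and these edges split into simple paths that begin and end with rays. By (P3) there is just one path. Thus $n_i$ takes two consecutive values, which we normalize to $0$ and $1$.

Each region now has a label $I=\{i:n_i=1\}$ of a fixed size $N$. The jumps of the vector field $p_I$ are normal to the edges, so it is the gradient of a continuous function $f$. Since $f_x$ jumps upward across every edge, $f$ is convex. Hence $f$ is a web with corner locus $\Gamma$.

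\subsubsection*{Step 2: Finding the hidden minors}

To reveal the missing terms we shift the phases $\theta_i$ to $\theta_i+w_i$, one at a time, and follow the web. Whenever vertices collide, Lemma \ref{poly} tells us how to go on. The scheme is modeled on front tracking for conservation laws \cite{D}.

For any weight $c$ and all sufficiently small $w$, each set $\cA_{c+w}(z)$ lies in some $\cA_c(z_0)$. To see this, fix a family $S$. The set of $w$ for which $S\subset\cA_{c+w}(z)$ for some $z$ is a projection of a polyhedron, hence closed. If it misses $0$, it misses a neighborhood of $0$. Consequently, for small $w$,
\begin{equation}\label{local}
f_{c+w}(z)=\max_{z_0}\ \max_{I\in\cA_c(z_0)}\big(f_c(z_0)+p_I\cdot(z-z_0)+w_I\big).
\end{equation}
Call $c$ \emph{admissible} if every $\cA_c(z)$ is a positroid.

\begin{lemma}\label{adm}
(a) The webs are exactly the functions $f_c$ with $c$ admissible.

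(b) If $c$ is admissible, so is $c+w$ for small $w$.

(c) If $c,c'$ are admissible and $f_c=f_{c'}$, then $f_{c+w}=f_{c'+w}$ for small $w$.
\end{lemma}

\begin{proof}
(a) If $c$ is admissible, the two maximizers on an edge form a positroid, so they differ by a single exchange.

Conversely let $f$ be a web, and let $\cM(z)$ be the positroid of $\partial f(z)$. Put $c_I=\min_z(f(z)-p_I\cdot z)$ if $I$ lies in some $\cM(z_0)$, and $c_I=-\infty$ otherwise. Then $f_c=f$, and a set $I\in\cM(z_0)$ lies in $\cA_c(z)$ exactly when $p_I\in\partial f(z)$. If this happens with $\partial f(z)\ne\partial f(z_0)$, then $p_I$ lies on a common face of dimension at most one. By genericity it is a vertex of $\partial f(z)$, so $I\in\cM(z)$. Thus $\cA_c(z)=\cM(z)$.

(b) If $\cA_{c+w}(z)\subset\cA_c(z_0)$, it is the face of $\cA_c(z_0)$ that maximizes $p_I\cdot(z-z_0)+w_I$.

(c) Lemma \ref{poly} gives $\cA_c(z_0)=\cA_{c'}(z_0)$ for every $z_0$. Now use \eqref{local}.
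\end{proof}

A \emph{continuation} over a convex set $D\subset\R^M$ is a family of webs $f^w$, $w\in D$, which near each point of $D$ has the form $f_{c+w}$ with $c+w$ admissible. Continuations have two basic properties.

First, two continuations that agree at one point agree on $D$. The set where they agree is closed by continuity and open by Lemma \ref{adm}(c).

Second, $f^w(z)$ is locally convex in $(z,w)$, hence convex. It is thus the maximum of its affine pieces, and pieces with the same gradient coincide. So there is a single weight $b$ with
\begin{equation}\label{global}
f^w=f_{b+w}\qquad(w\in D).
\end{equation}

We must show that a continuation cannot get stuck. The point is that there is only one way for a web to collapse to a given vertex. Fix an index $m$ and a sign $\sigma=\pm1$. For a family $S$ of $N$-subsets put
\[
g_S(z)=\max_{I\in S}\,(p_I\cdot z-\sigma\mathbf 1_{m\in I}).
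\]
Call $g_S$ \emph{consistent} if it is a web and if, at each $z$, the quantity $p_I\cdot z-\sigma\mathbf 1_{m\in I}$ is constant on the positroid of $\partial g_S(z)$.

\begin{lemma}\label{key}
For each exchange polygon $P$ there is at most one consistent function $g_S$ with $\operatorname{conv}\{p_I:I\in S\}=P$.
\end{lemma}

\begin{proof}
The argument resembles Viennot's shadow-line construction \cite{V}. Replacing each $I$ by its complement and $z$ by $-z$, we may assume $\sigma=1$.

\emph{Reduction to one index.} Let $g_0$ and $g_1$ be the maxima of $p_I\cdot z$ over the members of $S$ without and with $m$. Then $g_S=\max(g_0,g_1-1)$, while $h=\max(g_0,g_1)$ depends only on $P$. For $z\ne0$ the maximizers for $h$ are vertices of $P$, by genericity. Call the maximizer $I(z)$ when it is unique. The open cone
\[
U=\{z\ne0: g_1>g_0\}
\]
therefore depends only on $P$, and $g_S=h$ at nonzero points outside $U$. We may assume that $U$ is nonempty.

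If all members of $S$ contain $m$, then $U$ is the punctured plane and $g_S=h-1$. Otherwise every ray from the origin in $U$ meets the curve $g_1-g_0=1$. All but finitely many of these rays meet it inside an edge of the web. Hence on $U$
\begin{equation}\label{j}
g_0=h-\theta_m+\theta_j,\qquad j=j(z)\notin I(z),\qquad\theta_j<\theta_m .
\end{equation}
Here $j$ is piecewise constant in the direction of $z$, and $\theta_{j(z)}(z)$ is continuous. Near $z=(-2k_m,1)$ the phase $\theta_m$ is the smallest, so in this case $U$ is not the punctured plane. Thus $P$ decides which of the two cases occurs.

In the second case $U$ is a sector, by Lemma \ref{poly}. On its boundary rays $\theta_j=\theta_m$, so $P$ determines $j$ near both of them. It remains to show that $P$ determines $j$ in between.

\emph{How $j$ changes.} Rotate $z$ counterclockwise. Say that $b$ \emph{passes} $a$ at a ray if $\theta_b-\theta_a$ changes there from negative to positive. At most one passing occurs on each ray. Suppose that $b$ passes $a$ at a ray in $U$. There are two possibilities.
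\begin{itemize}
\item[(1)] $I(z)$ does not change. By convexity of $g_0$, either $j$ stays fixed or it changes from $a$ to $b$.
\item[(2)] $b$ replaces $a$ in $I(z)$. If $j=b$, then $j$ must change to $a$. Otherwise $j$ stays fixed.
\end{itemize}
In case (2) with $j\ne b$, the inequality
\begin{equation}\label{forbid}
\theta_j<\theta_b<\theta_m
\end{equation}
cannot hold on the ray. Indeed, where the ray meets $g_1-g_0=1$, the polygon $\partial g_S$ is a parallelogram with exchanges $a\leftrightarrow b$ and $j\leftrightarrow m$. Under \eqref{forbid} the line through $p_a,p_b$ separates $p_j$ from $p_m$, so the two pairs interlace. The positroid then contains all six pairs, and consistency gives $\theta_j=\theta_b$, a contradiction.

We also need the following fact.
\begin{itemize}
\item[$(*)$] If $b$ passes an index at a ray where $\theta_b<\theta_m$, then no index passes $b$ for as long as $\theta_b<\theta_m$.
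\end{itemize}
On a ray where $\theta_a=\theta_b$ we have $\xi_b=(k_b-k_a)y$, and the angular derivative of $\theta_b-\theta_a$ is $-(1+(k_a+k_b)^2)\,\xi_b$. So $b$ can pass only where $\xi_b<0$, and can be passed only where $\xi_b>0$. The half-plane $\theta_b<\theta_m$ begins at the ray where $m$ passes $b$. Across it, $\xi_b$ therefore changes sign once, from positive to negative. This proves $(*)$.

\emph{Uniqueness.} Suppose that two consistent functions give different $j$ and $j'$. The first ray after which they differ falls under (1). We may assume that $j$ changes there to $b$ while $j'$ stays fixed. Just afterwards,
\[
\theta_{j'}<\theta_b<\theta_m .
\]
While $j=b$, the second inequality persists by \eqref{j}. The first then persists by $(*)$, since a first equality would mean that $j'$ passes $b$.

We have $j=j'$ near the end of $U$, so $j$ ceases to be $b$ at some ray inside $U$. By the same reasoning both inequalities are still strict on that ray. No index passes $b$ there, so $b$ enters $I(z)$ as in (2). But then $j'$ satisfies \eqref{forbid}, which is impossible.
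\end{proof}

\begin{lemma}\label{line}
Every web has a continuation over each coordinate axis $\R e_m$.
\end{lemma}

\begin{proof}
By Lemma \ref{adm} a continuation exists near $0$. Suppose it exists for $w=\sigma se_m$, $0\le s<s^*<\infty$. Put $r=s^*-s$. By \eqref{global} it has the form $f_{b-r\sigma e_m}$ for some weight $b$. The limit $f_b$ is a web, because the two labels along any of its edges remain adjacent for small $r>0$. Choose an admissible $c$ with $f_c=f_b$. Then $f_{c-r\sigma e_m}$ is a continuation for small $|r|$, and it suffices to show that the two families agree for small $r>0$.

Let $d$ be either $b$ or $c$. Fix $z_0$ and put $S=\cA_d(z_0)$. For $\zeta$ in a bounded set and small $r>0$,
\begin{equation}\label{blow}
f_{d-r\sigma e_m}(z_0+r\zeta)=f_d(z_0)+r\,g_S(\zeta).
\end{equation}
Thus $g_S$ is a web, and $\partial g_S(\zeta)$ is the subdifferential of the family at $z_0+r\zeta$.

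Fix $\zeta$ and a small $r_0>0$, and let $I$ lie in the positroid of $\partial g_S(\zeta)$. The family is a continuation near $r_0$. So it has a minorant of the form $\text{const}+p_I\cdot z-r\sigma\mathbf 1_{m\in I}$, which touches it at $r=r_0$, $z=z_0+r_0\zeta$. Along the line $z=z_0+r\zeta$ the family is affine in $r$, by \eqref{blow}. The slopes must therefore agree:
\[
p_I\cdot\zeta-\sigma\mathbf 1_{m\in I}=g_S(\zeta).
\]
Hence $g_S$ is consistent for both choices of $d$. Both have the polygon $\partial f_b(z_0)$, so they are equal by Lemma \ref{key}. This holds for every $z_0$, and \eqref{local} shows that the two families agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bij}]
If $\omega$ is positive, then every $\omega+w$ is admissible. So $f_\omega$ is a web, and $f^w=f_{\omega+w}$ is its unique continuation over $\R^M$. With $e_I=\sum_{i\in I}e_i$ we have
\[
\omega_I=\lim_{s\to\infty}\big(f^{se_I}(0)-Ns\big).
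\]
This proves injectivity.

Now let $f$ be a web. Suppose it has been continued over the span $D$ of $e_1,\dots,e_{m-1}$. Use Lemma \ref{line} to extend the family along every line $w+\R e_m$, $w\in D$. We check that the result is a continuation over $D+\R e_m$.

A compact segment of such a line, starting at $w$, is covered by a finite chain of overlapping intervals. On each interval one weight describes the family. Move $w$ slightly within $D$. By Lemma \ref{adm}(b) these weights remain admissible. By Lemma \ref{adm}(c), consecutive weights still give the same web on the overlap, and the first still matches the given continuation on $D$. By uniqueness, the same weights describe the extension on all nearby lines, as required.

By induction $f$ has a continuation over $\R^M$. By \eqref{global} it equals $f_{\omega+w}$ for some weight $\omega$. Near any $w$ it also equals $f_{c+w}$ with $c+w$ admissible. An indicator vector is not a convex combination of other indicator vectors. So $\cA_{\omega+w}(0)$ and $\cA_{c+w}(0)$ both consist of those $I$ for which $e_I$ is a subgradient of $w\mapsto f^w(0)$. The second set is a positroid, and hence so is the first. Thus $\omega$ is positive and $f=f_\omega$.
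\end{proof}

The procedure is finite. By \eqref{global}, a web changes its combinatorial type only finitely often along an axis. As $s\to\infty$, the function $f^{se_i}-s$ tends to the web of the terms containing $i$, or to $-\infty$ if there are none. Repeating this for each $i\in I$ leaves the single term $\omega_I+p_I\cdot z$.

\subsubsection*{Step 3: Writing down the solution}

Let $\omega$ be the positive weight of the web $f$ from Step 1. The output of the algorithm is the matrix $A=A_\omega$ of Section \ref{trop}.

\begin{proof}[Proof of Theorem \ref{main}]
Put $\ell_I=\omega_I+p_I\cdot z$. By \eqref{lift}, the terms of $\tau_A$ at $t=0$ are $e^{\ell_I+\varepsilon_I}$ with constants $|\varepsilon_I|\le C$.

Suppose the open disc of radius $R$ about $z$ meets only the regions $I$ and $J$, where possibly $I=J$. For any other $L$, the point $p_L$ is off the segment $[p_I,p_J]$. So there is a unit vector $\nu$ with
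\[
(p_L-p_I)\cdot\nu\ge1/C,\qquad(p_L-p_J)\cdot\nu\ge1/C .
\]
The inequality $\ell_L\le f$ at $z+R\nu$ then gives $\ell_L(z)\le f(z)-R/C$. Now $u_A/2$ is the variance of $\sum_{i\in L}k_i$ when each $L$ is weighted by its term in $\tau_A$. Discarding all terms but $I$ and $J$ therefore changes $u_A$ by at most $Ce^{-R/C}$. The case $I=J$ gives (a).

For (b), the edges passing within $r/C$ of $z$ cross the open disc of radius $r$ without meeting each other. Only finitely many slopes are possible, so these edges are parallel once $C$ is large. Two neighboring parallel edges would give three collinear points $p_I$. Hence $e$ is the only such edge. The two remaining terms give the stated one-soliton, with $|\delta_e|=|\varepsilon_I-\varepsilon_J|/(k_j-k_i)$.
\end{proof}

\subsection{Stability of the reconstruction}

The next result applies to exact contour plots, including all their phase shifts and degenerate vertices.

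\begin{theorem}\label{stab}
Let $A,A'$ be totally nonnegative $N\times M$ matrices, used with the same generic $k$. Suppose that $|f_A-f_{A'}|\le\delta$ on the plane at one time. Then $A$ and $A'$ have the same positroid $\cM$, and
\[
|\ln\Delta_I(A)-\ln\Delta_I(A')|\le C(1+\delta)\qquad(I\in\cM).
\]
In particular $|\ln\tau_A-\ln\tau_{A'}|\le C(1+\delta)$ for all $x,y,t$.
\end{theorem}

\begin{proof}
Rescaling columns, we may take the time to be $0$. Since $f_A-f_{A'}$ is bounded, the two positroids have the same polygon. They are equal by Lemma \ref{poly}. Let $\omega,\omega'$ be the positive weights associated with $A,A'$ by \eqref{lift}. Then $|f_\omega-f_{\omega'}|\le\delta+C$.

For $I\in\cM$ put $\hat\omega_I=\min_z(f_\omega(z)-p_I\cdot z)$. As the value of a linear program, this is a continuous, homogeneous, piecewise linear function of $\omega$. Also $f_{\hat\omega}=f_\omega$. Put
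\[
d_1=\max_I|\omega_I-\omega'_I|,\qquad d_2=\max_I|\hat\omega_I-\hat\omega'_I|\le\delta+C .
\]
By \eqref{three}, the pairs of positive weights with support $\cM$ form a finite union of closed polyhedral cones. Subdivide these cones so that $d_1$ and $d_2$ are linear on each. By Theorem \ref{bij}, $d_1$ vanishes wherever $d_2$ does. Comparing the two on the finitely many generators of the cones gives $d_1\le Cd_2$. Now apply \eqref{lift}.
\end{proof}

\section{Examples}

\subsection{Example 1: A pattern with a hole}

Take four Y-vertices around a quadrilateral, given by the web
\[
f=\max(\theta_1+\theta_2,\ \theta_2+\theta_3,\ \theta_3+\theta_4,\ \theta_1+\theta_4,\ \theta_1+\theta_3+L),\qquad L>0 .
\]
Five values of $\omega$ are visible, and \eqref{three} gives the hidden one, $\omega_{24}=-L$. The solution comes from
\[
A=\begin{pmatrix}1&0&-1&-2e^{-L}\\0&1&e^{L}&1\end{pmatrix}.
\]
The only error in \eqref{lift} is $\ln\Delta_{24}-\omega_{24}=\ln2$, whatever the size of the hole.

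\subsection{Example 2: Different solitons with the same contour plots}

We now show that $1+\delta$ cannot be replaced by $\delta$ in Theorem \ref{stab}, and that its constant cannot be absolute.

\begin{theorem}\label{counter}
Let $s_0,t_0>0$. There are generic parameters $k_i\in[-3,3]$ and totally nonnegative matrices $A_s$, $|s|\le s_0$, with a common positroid, such that:
\begin{itemize}
\item[(a)] a ratio of two minors of $A_s$ is proportional to $e^s$, and the solutions $u_{A_s}$ are pairwise distinct;
\item[(b)] $f_{A_s}(z,t)$ is independent of $s$ for all $z\in\R^2$ and $|t|\le t_0$.
\end{itemize}
For small $s_0$ the matrices can be taken of size $12\times24$.
\end{theorem}

The idea is to let one soliton cross three nearly parallel ones. Each crossing has a hole with its own parameter. Weak auxiliary solitons lock two of the holes together, so that only one combination of their parameters is ever seen.

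\subsubsection*{A cluster of $k$-parameters}

For $0<\rho<q<1$ consider the points
\[
X_1<Y_1<X_2<\dots<X_n<Y_n<Z,\qquad X_r=-\rho^r,\quad Y_r=-q\rho^r,\quad Z=0 .
\]
Call $X_1,Y_n,Z$ the \emph{terminals}, and call the sets $\{Y_r,X_{r+1}\}$, $1\le r<n$, the \emph{pairs}. A \emph{configuration} $Q$ is a subset of the points containing exactly one point of each pair. Its \emph{type} $v\in\{0,1\}^3$ records which terminals it contains. Put $\chi(Q)=v_3-v_1$.

If $\chi(Q)=0$, put $Q^*=Q$. Otherwise let $Q^*$ be whichever of
\[
\{Y_1,\dots,Y_n\}\quad(\text{type }010),\qquad\{X_1,\dots,X_n,Z\}\quad(\text{type }101)
\]
has the same size as $Q$. Let $V(Q)$ be the product of the mutual distances in $Q$.

\begin{lemma}\label{cluster}
Let $1<B<\min\big(q^{-n/2},(1-q)^{-1/2}\big)$. For small $\rho$ there are numbers $\mu_x>0$, one for each point, such that $W(Q)=V(Q)\prod_{x\in Q}\mu_x$ satisfies
\[
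W(Q^*)\ge B\,W(Q)\qquad\text{whenever }\chi(Q)\ne0 .
\]
Moreover, $Q^*$ is obtained from $Q$ by moving points to the right if $\chi(Q)=-1$, and to the left if $\chi(Q)=1$.
\end{lemma}

\begin{proof}
For $0\le r<n$ let $a_r$ be $1$ if $X_{r+1}\in Q$ and $0$ otherwise. Put $a_n=1-v_2$ and $\gamma=v_2+v_3-1$. Then $Y_r\in Q$ exactly when $a_r=0$. Put $N_r=n-r+a_r+\gamma$. We have $N_0=|Q|$, and for $r\ge1$ there are $N_r$ points of $Q$ to the right of $Y_r$.

For $x<x'$ the distance $x'-x$ is $|x|(1+O(\rho))$, except that $Y_r-X_r=(1-q)|X_r|$. Therefore
\[
V(Q)=(1+O(\rho))\ \rho^{\sum_{r=0}^{n-1}\binom{N_r}{2}}\ q^{\sum_{r=1}^n(1-a_r)(n-r+\gamma)}\ (1-q)^{d},
\]
where $d$ counts the $r$ with $(a_{r-1},a_r)=(1,0)$. With $\binom m2=m(m-1)/2$ for all integers $m$, we have
\[
\binom{N_r}{2}=\binom{n-r}{2}+(n-r)(a_r+\gamma)+\binom{a_r+\gamma}{2}.
\]
The number of changes in the sequence $a_0,\dots,a_n$ is $d'=2d+a_n-a_0$. Up to a constant, the $\mu_x$ can absorb any factor whose logarithm is affine in $a_0,\dots,a_n,\gamma$. So we may arrange that, up to a constant,
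\[
W(Q)=(1+O(\rho))\ \rho^{\sum_{r=0}^{n-1}\binom{a_r+\gamma}{2}}\ q^{\gamma\sum_{r=1}^n(\frac12-a_r)}\ (1-q)^{d'/2}.
\]
Let $\rho\to0$ and consider the types in turn.
\begin{itemize}
\item The two displayed choices of $Q^*$ have $\gamma=0$ and $d'=0$, so $W\to1$.
\item Types $001$ and $110$ have $\gamma=0$ and $a_0\ne a_n$, so $\lim W\le(1-q)^{1/2}$.
\item Type $100$ has $\gamma=-1$ and $a_n=1$. Then $W\to q^{n/2}$ if all $a_r=1$, and $W\to0$ otherwise.
\item Type $011$ has $\gamma=1$ and $a_n=0$. Then $W\to q^{n/2}$ if all $a_r=0$, and $W\to0$ otherwise.
\end{itemize}
This proves the inequality.

If $\chi(Q)=-1$, the $r$th point of $Q$ is at most $X_r$ for $r\le n$, and an $(n+1)$st point can only be $Y_n$. If $\chi(Q)=1$, the $r$th point is at least $Y_r$, and an $(n+1)$st point can only be $Z$. This proves the last statement.
\end{proof}

Fix $q,n,\rho$ so that the lemma holds with $B>2e^{2s_0}$. This is possible by taking $q$ near $1$ and then $n$ large. For small $s_0$ we can take $q=0.755$ and $n=5$, since $q^5<0.246$ and $1-q=0.245$ are both less than $1/4$.

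\subsubsection*{The solitons}

For small $\epsilon>0$, the $k$-parameters are
\[
-2,\qquad -1+\epsilon\cdot(\text{cluster}),\qquad 0,\qquad 1+\epsilon\cdot(\text{cluster}),
\]
each moved by at most $\epsilon^2$ so that $k$ is generic.

Let $G_j$, $j=1,2,3$, be the $4\times4$ identity matrix with its block in rows and columns $j,j+1$ replaced by
\[
\begin{pmatrix}\sqrt2\,e^{s_j}&1\\1&\sqrt2\,e^{-s_j}\end{pmatrix},\qquad(s_1,s_2,s_3)=(-s,0,s).
\]
Each block has determinant $1$. Put $G=G_3G_2G_1$, and let $J$ be the antidiagonal matrix with $J_{i,5-i}=(-1)^{i-1}$. The maximal minors of $(J\,|\,G)$ are the minors of $G$. Row $i$ of $G$ is used when column $5-i$ of $J$ is omitted. Assign the eight columns, in order, to $-2$, the three left terminals, $0$, and the three right terminals.

For each pair in each cluster, insert two columns in the appropriate place, together with a new last row. The new row has $1$ in these two columns, and all other new entries are $0$. Change the signs of the columns to the right of the pair. A new maximal minor equals the old one if it uses exactly one column of the pair, and is $0$ otherwise.

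Finally, multiply the column of each cluster point $x$ by $\mu_x$. The result is $A_s$. It has size $(2n+2)\times(4n+4)$ and does not depend on $\epsilon$.

A set $I$ with $\Delta_I(A_s)\ne0$ meets the left and right clusters in configurations $Q_-$ and $Q_+$. Write $(\alpha_1,\alpha_2,\alpha_3,\eta_3)$ and $(\eta_0,\beta_1,\beta_2,\beta_3)$ for the indicators of the rows and columns of $G$ that it uses. Thus $\beta$ is the type of $Q_+$, and $\alpha$ is the reversed complement of the type of $Q_-$. Put
\[
\chi_-=\chi(Q_-)=\alpha_3-\alpha_1,\qquad\chi_+=\chi(Q_+)=\beta_3-\beta_1 .
\]
The Cauchy--Binet expansion of this minor of $G$ has at most one nonzero term. It has one exactly when the numbers given by
\[
\eta_{j-1}=\eta_j+\alpha_j-\beta_j\qquad(j=3,2,1)
\]
all lie in $\{0,1\}$. In that case
\begin{equation}\label{minor}
\Delta_I(A_s)=2^{\frac12\sum_j|\alpha_j-\beta_j|}\ e^{s(\chi_--\chi_+)}\prod_{x\in Q_-}\mu_x\prod_{x\in Q_+}\mu_x .
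\end{equation}
So $A_s$ is totally nonnegative, and its positroid $\cM$ does not depend on $s$. Note also that
\begin{equation}\label{charge}
\chi_--\chi_+=\eta_1+\eta_2-\eta_0-\eta_3 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{counter}]
By \eqref{minor}, part (b) follows if for small $\epsilon$ no set with $\chi_-\ne\chi_+$ gives a largest term of $\tau_{A_s}$. Suppose instead that along a sequence $\epsilon\to0$ a fixed such set $I$ gives a largest term at some point $z$, with $|t|\le t_0$ and $|s|\le s_0$.

\emph{A competing term.} Let $I^*$ be obtained from $I$ by replacing $Q_\pm$ with $Q_\pm^*$. This preserves $\eta_0$, $\eta_3$ and the sums $|\alpha|$, $|\beta|$. The new $\alpha$ and $\beta$ lie in $\{000,010,101,111\}$. Their difference is $(\eta_0-\eta_3)$ times $(0,1,0)$ or $(1,-1,1)$. Hence all $\eta_j$ still lie in $\{0,1\}$, and $I^*\in\cM$.

The sum $\sum|\alpha_j-\beta_j|$ lies between $0$ and $3$ and keeps its parity, so it drops by at most $2$. The sets $I$ and $I^*$ have equally many points in each cluster. So $K_{I^*}/K_I$ tends to the corresponding ratio of the products $V(Q_-)V(Q_+)$. At least one of $\chi_\pm$ is nonzero, and Lemma \ref{cluster} gives
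\[
\liminf\frac{\Delta_{I^*}K_{I^*}}{\Delta_IK_I}\ge\tfrac12Be^{-2s_0}>1 .
\]
The time-dependent exponents of the two terms differ by $O(\epsilon)$. We therefore have a contradiction once we show that, along a subsequence,
\begin{equation}\label{goal}
\liminf\,(p_{I^*}-p_I)\cdot z\ge0 .
\end{equation}
This is clear if $\epsilon|z|\to0$. So assume that $\epsilon|z|$ is bounded below and that $z/|z|\to\hat z$.

\emph{The far field.} The logarithms of all coefficients of $\tau_{A_s}$ are $O(\ln(1/\epsilon))=o(|z|)$. Hence $I$ maximizes $\bar p_L\cdot\hat z$ over $L\in\cM$, where $\bar p_L=\lim p_L$. Up to a common translation,
\[
\bar p_L=\eta_3\,(2,-4)+|\alpha|\,(1,-1)+|\beta|\,(1,1).
\]
The sets with $\eta_0=\eta_3=0$ give the points $(2l,0)$, where $l=|\alpha|=|\beta|\in\{0,1,2,3\}$. Those with $\eta_0=\eta_3=1$ give $(2l+2,-4)$. These eight points span a parallelogram. The sets with $\eta_0\ne\eta_3$ give $(2l+1,-1)$ and $(2l+3,-3)$ with $l\in\{0,1,2\}$, which lie in its interior. At the four corners $\chi_-=\chi_+=0$. So $\bar p_I$ lies strictly inside the top side or the bottom side.

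On the top side, $\hat z=(0,1)$ and $\eta_0=\eta_3=0$. By \eqref{charge} we have $\chi_->\chi_+$, and so $\chi_-\ge0\ge\chi_+$. By Lemma \ref{cluster}, passing to $I^*$ moves points of the left cluster to the left and points of the right cluster to the right. For small $\epsilon$ the function $k\mapsto kx+k^2y$ is decreasing near $-1$ and increasing near $1$. Every move therefore raises it, and \eqref{goal} holds.

On the bottom side, $\hat z=(0,-1)$ and $\eta_0=\eta_3=1$, so $\chi_-\le0\le\chi_+$. Both the moves and the monotonicity are reversed, and \eqref{goal} holds again. This proves (b).

For (a), a set with $\alpha=001$, $\beta=010$, $\eta_3=0$ lies in $\cM$ and has $\chi_--\chi_+=1$. Comparing it with a set having $\alpha=\beta$ gives the required ratio. If $u_{A_s}=u_{A_{s'}}$ at $t=0$, then $\ln(\tau_{A_s}/\tau_{A_{s'}})$ is affine in $x$ for each $y$. By (b) it tends to $0$ as $x\to\pm\infty$, so the two $\tau$-functions are equal. Their exponentials are linearly independent, and hence $s=s'$.
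\end{proof}

These matrices are not totally positive, and $\epsilon$ is chosen after $t_0$. The example therefore lies outside the hypotheses of the uniqueness theorems in \cite{KW11,KW14}.

\section{Conclusion}

For generic $k$-parameters, every wave pattern satisfying (P1)--(P3) gives a regular KP soliton, and only slopes and positions are needed to find it. The piecewise linear form of the inverse problem has exactly one solution. For true solitons, one snapshot determines $\ln\tau$ for all time up to a bounded error, and Example 2 shows that some error is unavoidable.

Three questions remain. We assumed that (P2) holds exactly, and we have not analyzed the averaging of measured slopes used in \cite{CK13}. Our constants depend on $k$, and we have not estimated their growth as parameters approach each other. Finally, we do not know the smallest $N$ and $M$ for which a contour plot fails to determine the soliton.

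\end{document}
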